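# Undetectable Cyber Physical Attacks Without Model Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what an attacker with control objectives can achieve against a cyber-physical system (CPS) when it does not know the plant. The plant is a partially observed linear Gaussian system. The attacker sits between the plant and the controller and knows only a parametric family containing the plant, whereas the detector knows the plant exactly. We show that the lowest average cost that can be sustained without detection is the value $J^*$ of a semidefinite program. Stealth enters this program as a single constraint: the hijacked plant must generate Fisher information at least as fast as the normally operating plant. After listening for $N$ steps, an explicit attack achieves $J^*$ and keeps the controller's entire infinite record within total variation distance $O(N^{-1/7})$ of its normal law. Conversely, for almost every plant, one sequential test almost surely detects any attack that achieves a lower cost. In particular, neither a secret model nor a watermark stops the attacker from holding the plant around any equilibrium forever. We close with an example in closed form.

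## I. Introduction

The design of stealthy attacks on cyber-physical systems usually starts from an exact model of the plant. Chen, Kar, and Moura [1] show how an attacker with such a model should steer the state to a target while keeping a $\chi^2$ statistic small, and they leave open the case of an attacker who lacks the model. This case decides whether keeping a model secret provides any security. An attacker can estimate the plant, but its estimate is never exact, and the detector has unlimited time to find the error.

In this paper, we settle the question for an attacker who can read and overwrite all sensor and actuator signals. With the model, such an attacker can do anything it likes undetected [2], so any limit on its performance is due to ignorance alone. We allow unknown dynamics, input gain, output matrix, and noise statistics. The controller may be nonlinear and privately randomized, and the detector is arbitrary.

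We prove two matching results. First, with probability $1-O(N^{-1/7})$, the attacker can sustain a cost $J^*$ and remain hidden forever, where $N$ is its listening time. It does so by re-encoding the measurements of the hijacked plant, noise included, as answers to the controller's commands. Second, for almost every plant, no attack of any form can sustain a cost below $J^*$ and remain hidden. The value $J^*$ is the least cost of operating the plant in a way that is at least as informative about the unknown parameters as normal operation.

Existing work on the tradeoff between impact and detectability, such as [1], [3], [4], gives the attacker the model. Replay attacks need no model, but watermarks expose them [5], [6]. The closest works to ours are those of Khojasteh, Khina, Franceschetti, and Javidi [7] and of Rangi, Khojasteh, and Franceschetti [8]. There, the state is fully measured, the input gain is known, and the attacker forges measurements by driving its estimated model with fresh noise. For that class of attacks, [8] bounds the time to detection and shows that the listening time must grow in proportion to the desired deception time. It lists partial observation with unknown input gain as an open direction. Other works exploit symmetries of the dynamics [9] or identify a deterministic plant from data [10]. In contrast, we optimize over all causal attacks, and a finite listening time yields an infinite deception time.

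Our proofs draw on several ideas from statistics. Simulating one experiment from another is the subject of Le Cam's theory [11] and of sample amplification [12]. Here the simulation must be causal, interactive, and valid over an infinite horizon. Lemma 2 combines Gaussian data thinning [13] and recursive residuals [14] with a prescribed information budget, as in [15]. The program defining $J^*$ is a least costly identification problem in the sense of [16], [17]. The converse localizes the integration by parts behind the van Trees inequality [18] and uses a one-sided quadratic strong law for martingales [19].

Section II gives the models and states the problem. Section III describes the effect of an attack on information and defines $J^*$. Section IV constructs the optimal attack, and Section V proves the converse. Section VI solves an example, and Section VII concludes. Proofs of the lemmas are in the appendices.

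## II. Background

### A. Notation

We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. A matrix is stable if its spectral radius is less than one. Total variation distance and Kullback–Leibler divergence are denoted by $\mathrm{TV}$ and $\mathrm{KL}$. We use the chain rule for $\mathrm{KL}$ and Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on the plant, the model family, the controller, the cost, and the moment order $r$, but not on time or on $N$.

### B. System Model

The plant is given in innovations form:
$$x_{t+1}=Ax_t+Ba_t+K\nu_t,\qquad y_t=Cx_t+\nu_t,\qquad x_0=0. \tag{1}$$
Here $x_t\in\mathbb R^n$, the applied input is $a_t\in\mathbb R^m$, the measurement is $y_t\in\mathbb R^p$, and the $\nu_t$ are i.i.d. $\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. This is the steady-state Kalman filter representation of the plant in [1]. The vector $x_t$ is the one-step prediction of the physical state, and expected quadratic costs of the two differ by a constant.

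**Assumption 1.** The matrices $A,B,C,K$ are smooth functions of a parameter $\vartheta$ on a neighborhood of a compact set $\Theta\subset\mathbb R^d$, and $F=A-KC$ is stable on $\Theta$. The true parameter $\theta$ lies in $\Theta$, and $(A,B)$ is stabilizable at $\theta$.

Let $w_t=(y_t,a_t)$, with $w_t=0$ for $t<0$. The predictor with parameter $\vartheta$ is
$$\hat x_{t+1}=F\hat x_t+Ba_t+Ky_t,\qquad \hat x_0=0,\qquad \hat y_t(\vartheta)=C\hat x_t, \tag{2}$$
and its gradient is $\psi_t(\vartheta)=\partial\hat y_t/\partial\vartheta\in\mathbb R^{p\times d}$. At $\vartheta=\theta$, we have $\hat x_t=x_t$ and $y_t-\hat y_t=\nu_t$.

By compactness, there is $\rho<1$ such that the impulse responses of (2) and their first two derivatives are $O(\rho^j)$, uniformly in $\vartheta$. With $\mu_t=\sum_{j\ge1}\rho^j|w_{t-j}|$, it follows that
$$|\psi_t(\vartheta)|\lesssim\mu_t,\qquad |\hat y_t(\theta)-\hat y_t(\vartheta)-\psi_t(\vartheta)(\theta-\vartheta)|\lesssim|\theta-\vartheta|^2\mu_t. \tag{3}$$

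The controller receives $y'_t$ and issues a command $u_t$, which is a measurable function of $y'_0,\dots,y'_t$ and a private random seed $\omega$ independent of the noise. Its *record* is $(\omega,y'_0,y'_1,\dots)$. We write $\hat y'_t,\psi'_t,\mu'_t$, and so on for quantities computed from $w'_t=(y'_t,u_t)$ in place of $w_t$. Without an attack, $w'_t=w_t$, and we denote probabilities and expectations by $\mathbb P^0$ and $\mathbb E^0$.

**Assumption 2.** There are matrices $\Omega_j$ such that, under $\mathbb P^0$, for every $r\ge1$ and all $t,j\ge0$ and $b\ge1$,
$$\Big\|\sum_{s=t}^{t+b-1}(w_sw_{s-j}^\top-\Omega_j)\Big\|_r\lesssim(1+j)\sqrt b .$$

This holds for every stabilizing linear time-invariant controller, with or without an i.i.d. Gaussian watermark. It does not require linearity.

Call $v_t=\sum_{j\ge0}V_jw_{t-j}$ a *stable filter* if $|V_j|\lesssim\rho^j$. Set $\Omega_{-j}=\Omega_j^\top$. For a window of $b$ consecutive times $s$, let
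$$W=\sum_{i,j\ge0}\rho^{i+j}\Big|\sum_s(w_{s-i}w_{s-j}^\top-\Omega_{j-i})\Big|.$$
Expanding $v_sv_s^\top$ and applying Assumption 2 gives, under $\mathbb P^0$,
$$\Big|\sum_s v_sv_s^\top-b\sum_{i,j}V_i\Omega_{j-i}V_j^\top\Big|\lesssim W,\qquad \|W\|_r\lesssim\sqrt b. \tag{4}$$
The same $W$ serves for all stable filters, so the filter may depend on the data. By the Borel–Cantelli lemma, time averages of $v_sv_s^\top$ converge almost surely.

**Assumption 3.** The limiting prediction error $V(\vartheta)=\lim_T T^{-1}\sum_{t<T}\mathbb E^0|y_t-\hat y_t(\vartheta)|^2$ satisfies $V(\vartheta)-V(\theta)\gtrsim|\vartheta-\theta|^2$ on $\Theta$.

This is the usual identifiability condition. It holds if $\theta$ is the only minimizer of $V$ and the Hessian there is nonsingular.

A *detector* is a stopping time of the record. It may depend on $\theta$ and $\Sigma$.

### C. Attacker Model

At time $t$, the attacker reads $y_t$, sends $y'_t$, reads $u_t$, and applies $a_t$. In the notation of [1], the attack is $e_t=(a_t-u_t,\,y'_t-y_t)$, with $\Gamma=[B\ \ 0]$ and $\Psi=[0\ \ I]$. An *attack* is any causal measurable rule for these choices, using a private random seed, that does not depend on $\theta$. Probabilities under attack are denoted by $\mathbb P$.

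The attacker wants to minimize
$$J=\limsup_{T\to\infty}\frac1T\sum_{t<T}f(x_t,a_t),$$
where
$$f(x,a)=(x-x^*)^\top Q(x-x^*)+(a-a^*)^\top R(a-a^*),\qquad Q,R\succ0.$$
The targets $x^*,a^*$ may be known smooth functions of the parameter.

### D. Problem Statement

We seek the lowest cost that an attack can achieve without ever being detected. We also seek an attack that achieves this cost and a detector that enforces it.

## III. Attack Effect

An attack changes how much the plant reveals about $\theta$. Let $z_t=\operatorname{vec}\psi_t\in\mathbb R^q$, where $q=pd$. For $h\in\mathbb R^d$, let $\Delta_h=h^\top\otimes I_p$, so that $\psi_th=\Delta_hz_t$. For a symmetric $q\times q$ matrix $Z$, define the symmetric matrix $\mathcal I_\Sigma(Z)$ by
$$h^\top\mathcal I_\Sigma(Z)h=\operatorname{trace}(\Sigma^{-1}\Delta_hZ\Delta_h^\top).$$
Then $\mathcal I_\Sigma(z_tz_t^\top)=\psi_t^\top\Sigma^{-1}\psi_t$ is the conditional Fisher information in $y_t$. Let $Z^0$ be the limiting average of $z_t(\theta)z_t(\theta)^\top$ under $\mathbb P^0$. The *nominal information rate* is $I^0=\mathcal I_\Sigma(Z^0)$.

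The derivatives $s^i_t=\partial_i\hat x_t$ satisfy
$$s^i_{t+1}=Fs^i_t+(\partial_iF)\hat x_t+(\partial_iB)a_t+(\partial_iK)y_t,$$
and the $i$th column of $\psi_t$ is $(\partial_iC)\hat x_t+Cs_t^i$. At the true parameter, set
$$\xi_t=(1,x_t,s^1_t,\dots,s^d_t),\qquad \chi_t=(\xi_t,\nu_t,a_t).$$
These recursions and (1) define matrices $\mathcal A,\mathcal Z,\mathcal Q$, smooth in $\theta$, such that
$$\xi_{t+1}=\mathcal A\chi_t,\qquad z_t=\mathcal Z\chi_t,\qquad f(x_t,a_t)=\chi_t^\top\mathcal Q\chi_t.$$
Let $X$ stand for a second moment matrix of $\chi_t$, partitioned accordingly. Define
$$J^*=\inf_X\ \operatorname{trace}(\mathcal QX) \tag{5}$$
subject to
$$X\succeq0,\quad X_{11}=1,\quad X_{\nu\nu}=\Sigma,\quad X_{\nu\xi}=0,\quad X_{\xi\xi}=\mathcal AX\mathcal A^\top, \tag{6}$$
$$\mathcal I_\Sigma(\mathcal ZX\mathcal Z^\top)\succeq I^0. \tag{7}$$
The constraints (6) describe stationary operation of the plant. We will show that (7) is exactly the price of not knowing it.

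A *linear policy* $\Pi$ has an internal state $c_t\in\mathbb R^{n(d+1)}$ and makes $(c_{t+1},a_t)$ an affine function of $(c_t,y_t,\gamma_t)$, where the $\gamma_t$ are i.i.d. $\mathcal N(0,I_m)$. It is stabilizing if the closed-loop transition matrix of $(x_t,c_t)$ is stable.

**Lemma 1.** *The program (5)–(7) is feasible. For every $\eta>0$, some stabilizing linear policy has stationary second moments that satisfy (6) and (7) and cost at most $J^*+\eta$.*

## IV. Optimal Attack Strategy

### A. Optimal Solution

**Theorem 1 (Optimal Undetectable Attack).** *For every $N\ge3$, there is an attack that only listens before time $N$ and that depends only on $N$, the model family, and the cost. It has the following property. For every $\theta$, $\Sigma$, and controller satisfying Assumptions 1–3, there is a constant $c$, independent of $N$, such that:*

1. *the laws of the entire infinite record under $\mathbb P$ and $\mathbb P^0$ differ by at most $cN^{-1/7}$ in total variation;*
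2. *$\mathbb P(J\le J^*)\ge1-cN^{-1/7}$.*

Thus, for every detector, the probability of ever raising an alarm exceeds its value under no attack by at most $cN^{-1/7}$. This includes detectors that know the attack strategy.

Let $J^0$ be the limiting average of $x_t^\top Qx_t+u_t^\top Ru_t$ under $\mathbb P^0$.

**Corollary 1 (Any Equilibrium Can Be Held).** *If $x^*=Ax^*+Ba^*$, then $J^*\le J^0$.*

*Proof.* There is a vector $\chi^*=(\xi^*,0,a^*)$, with constant entry $1$ and state entry $x^*$, such that $\xi^*=\mathcal A\chi^*$. Let $X^0$ be the nominal limiting second moment of $\chi_t$, with its first row and column set to zero. Then $X^0+\chi^*\chi^{*\top}$ is feasible and has cost $J^0$. ∎

The attacker can therefore regulate the plant around its own target as well as the controller regulates it around the origin. If the controller is LQG-optimal for $(Q,R)$, ignorance of the model costs the attacker nothing.

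**Corollary 2 (Fully Measured Plants).** *Let $y_{t+1}=Ay_t+Ba_t+\nu_{t+1}$, with all entries of $[A\ B]$ unknown. Then (7) says that the second moment of $(y_t,a_t)$ is at least $\Omega_0$ in the semidefinite order. If $x^*=0$ and $a^*=0$, then $J^*=J^0$ for all $Q,R\succ0$.*

*Proof.* Here $C=I$, $K=A$, and $\hat y_t=[A\ B]w_{t-1}$. Up to a reordering of coordinates, the information rate is the Kronecker product of $\Sigma^{-1}$ with the second moment of $w_t$. This proves the first claim. The second moment of $y_t$ is $X_{xx}+\Sigma$, so the first claim gives $J^*\ge J^0$. Corollary 1 gives the reverse inequality. ∎

### B. Construction of the Attack

Running an estimated model with fresh noise typically costs a divergence of order $1/t$ at time $t$, which is not summable. The following lemma lets the attacker reuse real measurements instead.

Fix a $p\times q$ matrix $\Delta$. For $\Lambda\succ0$, let $\mathcal G(\Lambda)$ be the law of $\Delta\Lambda+G\Lambda^{1/2}$, where $G$ has $q$ independent $\mathcal N(0,\Sigma)$ columns.

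Suppose that regressors $z_s\in\mathbb R^q$, $1\le s\le b$, are measurable functions of earlier responses $r_1,\dots,r_{s-1}\in\mathbb R^p$. We *clip* them against a budget $\Lambda_0=\Lambda$ as follows. Set $\bar z_s=z_s$ if $z_s^\top\Lambda_{s-1}^{-1}z_s<1$, and $\bar z_s=0$ otherwise. Then $\Lambda_s=\Lambda_{s-1}-\bar z_s\bar z_s^\top$ is positive definite. If $\sum_sz_sz_s^\top\prec\Lambda$, no regressor is clipped.

Define the map $\mathcal S:(H_0,\zeta_1,\dots,\zeta_b)\mapsto(r_1,\dots,r_b,H_b)$ by
$$r_s=H_{s-1}\Lambda_{s-1}^{-1}\bar z_s+(1-\bar z_s^\top\Lambda_{s-1}^{-1}\bar z_s)^{1/2}\zeta_s,\qquad H_s=H_{s-1}-r_s\bar z_s^\top. \tag{8}$$
This map involves neither $\Delta$ nor $\Sigma$.

**Lemma 2.** *The map $\mathcal S$ is a bijection, and the following are equivalent:*

1. *$(H_0,\zeta_1,\dots,\zeta_b)$ has law $\mathcal G(\Lambda)\otimes\mathcal N(0,\Sigma)^{\otimes b}$.*
2. *Each $r_s$ has law $\mathcal N(\Delta\bar z_s,\Sigma)$ given the earlier responses, and $H_b$ has law $\mathcal G(\Lambda_b)$ given all responses.*

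The law in statement 1 does not depend on the rule that chooses the regressors. The attacker can therefore apply $\mathcal S^{-1}$ to data produced by its own inputs, and then apply $\mathcal S$ to answer the controller's inputs.

The attack runs in epochs $[t,2t)$ with $t=2^kN$, $k\ge0$. In each epoch, set
$$\ell=t^{1/100},\qquad b=\lceil t^{2/3}\rceil,\qquad \kappa=\ell\,t^{1/3},\qquad M=\log t.$$
Divide the epoch into $O(t^{1/3})$ blocks of length $b$, the last of which may be shorter. Minimizers below are chosen measurably.

**Step 1 (Estimation).** Let $\tilde\theta$ minimize $\sum_{s<t}|y'_s-\hat y'_s(\vartheta)|^2$ over $\Theta$. Let $\tilde\Sigma$ be the average outer product of the resulting residuals, plus $I/t$. Let $\tilde Z=t^{-1}\sum_{s<t}z'_sz_s'^\top$. Here and throughout the epoch, the regressors $z_s,z'_s$ are evaluated at $\tilde\theta$, with the predictors run from time $0$.

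**Step 2 (Control).** Consider the linear policies whose coefficients have norm at most $M$ and whose closed-loop matrix $\Phi$ under $\tilde\theta$ satisfies $|\Phi^j|\le M(1-1/M)^j$ for all $j$. This class is compact. Let $Z(\Pi)$ be the stationary second moment of $z_s$ under the model $(\tilde\theta,\tilde\Sigma)$. Choose $\Pi$ to minimize the stationary cost under this model, subject to
$$\mathcal I_{\tilde\Sigma}(Z(\Pi))\succeq\mathcal I_{\tilde\Sigma}(\tilde Z)-\ell^2t^{-1/2}I. \tag{9}$$
Apply $\Pi$ to the plant throughout the epoch, starting from $c_t=0$. Set
$$\Lambda=bZ(\Pi)+\kappa I,\qquad\Lambda'=b\tilde Z+\kappa I.$$
If no policy is feasible, use the zero policy and $\Lambda=\kappa I$.

**Step 3 (Extraction).** In every block but the last, form the responses $r_s=y_s-\hat y_s(\tilde\theta)$ and clip the $z_s$ against $\Lambda$. At the end of the block, draw $H_b=\tilde G\Lambda_b^{1/2}$, where $\tilde G$ has independent $\mathcal N(0,\tilde\Sigma)$ columns. Compute $(H,\zeta)=\mathcal S^{-1}(r,H_b)$.

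**Step 4 (Conversion).** Define matrices $D,D'$ by
$$Dh=\operatorname{vec}(\tilde\Sigma^{-1/2}\Delta_h\Lambda^{1/2}),\qquad D'h=\operatorname{vec}(\tilde\Sigma^{-1/2}\Delta_h\Lambda'^{1/2}).$$
Let $\mathcal T$ minimize $|\mathcal TD-D'|$ subject to $|\mathcal T|\le1$. With a fresh standard Gaussian vector $\gamma$, define $H'$ by
$$\operatorname{vec}(\tilde\Sigma^{-1/2}H'\Lambda'^{-1/2})=\mathcal T\operatorname{vec}(\tilde\Sigma^{-1/2}H\Lambda^{-1/2})+(I-\mathcal T\mathcal T^\top)^{1/2}\gamma. \tag{10}$$
We call $(H',\zeta)$ the *packet* of the block.

**Step 5 (Forgery).** Send $y'_s=\hat y'_s(\tilde\theta)+r'_s$. In the first block, the $r'_s$ are fresh $\mathcal N(0,\tilde\Sigma)$ vectors. In every later block, they are produced by (8) from the packet of the preceding block, with the regressors $z'_s$ clipped against $\Lambda'$.

The attack is causal, since each packet is complete before it is used and $z'_s$ depends only on data before time $s$.

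### C. Intermediate Results

Let $\delta=\theta-\tilde\theta$, and let $\mathcal F_t$ be generated by $\omega$ and everything that happens before time $t$. Define the events
$$G'_t=\{|\delta|+|\tilde\Sigma-\Sigma|+|\tilde Z-Z^0|\le\ell t^{-1/2}\},\qquad G_t=G'_t\cap\{\mu_t\le\ell\}.$$
The event $G'_t$ depends only on the record.

**Lemma 3.** *Under $\mathbb P^0$, we have $\|\mu'_s\|_r\lesssim1$. Moreover, with probability $1-O(t^{-10})$, the event $G_t$ holds, and $|\sum_sz'_sz_s'^\top-b\tilde Z|<\kappa$ for every window of length $b$ that starts in the epoch.*

**Lemma 4.** *There is a deterministic $\varepsilon_t\to0$ such that the following holds for large $t$, on $G_t$ and conditionally on $\mathcal F_t$. The program in Step 2 is feasible, and $\|\mu_s\|_r\lesssim\ell^2$ throughout the epoch. With probability $1-O(t^{-10})$:*

1. *$|\sum_sz_sz_s^\top-bZ(\Pi)|<\kappa$ in every full block;*
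2. *$\mu_{2t}\le\ell$;*
3. *$\sum_{s=t}^{T-1}f(x_s,a_s)\le(T-t)(J^*+\varepsilon_t)+t^{2/3}$ for all $t\le T\le2t$.*

### D. Proof of Theorem 1

By enlarging $c$, we may assume that $N$ is large. Fix an epoch, condition on $\mathcal F_t$, and suppose that $G_t$ holds. Put $\Delta=\Delta_\delta$. For Gaussian laws whose covariances are near a fixed positive definite matrix, we use
$$\mathrm{KL}\big(\mathcal N(m_1,S_1)\,\|\,\mathcal N(m_2,S_2)\big)\lesssim|m_1-m_2|^2+|S_1-S_2|^2. \tag{11}$$

*Extraction.* Compare Step 3 with an ideal version, in which each $r_s$ has conditional law $\mathcal N(\Delta\bar z_s,\Sigma)$ and each $H_b$ has conditional law $\mathcal G(\Lambda_b)$. Apply Lemma 2 in each block, conditionally on the earlier blocks and on the policy's random inputs $\gamma_s$. It shows that, in the ideal version, the pairs $(H,\zeta)$ are i.i.d. with law $\mathcal G(\Lambda)\otimes\mathcal N(0,\Sigma)^{\otimes b}$.

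The actual $r_s$ has conditional law $\mathcal N(\hat y_s(\theta)-\hat y_s(\tilde\theta),\Sigma)$. By (3), its mean differs from the ideal mean by $O(|\delta|^2\mu_s)$, plus $O(|\delta|\mu_s)$ if $z_s$ is clipped. By (11), each $H_b$ contributes a divergence $O(|\delta|^2|\Lambda_b|+|\tilde\Sigma-\Sigma|^2)$.

When statement 1 of Lemma 4 holds, nothing is clipped and $|\Lambda_b|\le2\kappa$. In all cases, $|\Lambda_b|\le|\Lambda|\lesssim t$. The chain rule, Lemma 4, and the Cauchy–Schwarz inequality on the exceptional event now give
$$\mathrm{KL}(\text{actual}\,\|\,\text{ideal})\lesssim t\,|\delta|^4\ell^4+t^{1/3}\kappa\,\frac{\ell^2}{t}+\frac1t\lesssim\ell^3t^{-1/3}. \tag{12}$$

*Conversion.* We have $D^\top D=\mathcal I_{\tilde\Sigma}(\Lambda)$ and $D'^\top D'=\mathcal I_{\tilde\Sigma}(\Lambda')$. Since $b\ell^2t^{-1/2}\le\kappa$, inequality (9) gives
$$D'^\top D'\preceq D^\top D+\kappa I.$$
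Hence the map $(Dh,\sqrt\kappa\,h)\mapsto D'h$ extends to a linear contraction $[\mathcal T_1\ \mathcal T_2]$. Then $D'-\mathcal T_1D=\sqrt\kappa\,\mathcal T_2$, so the minimizer in Step 4 satisfies $|\mathcal TD-D'|\le\sqrt\kappa$.

Let $S=I_q\otimes\tilde\Sigma^{-1/2}\Sigma\tilde\Sigma^{-1/2}$. If $H\sim\mathcal G(\Lambda)$, the vector in (10) has law
$$\mathcal N\big(\mathcal TD\delta,\ I+\mathcal T(S-I)\mathcal T^\top\big).$$
If $H'$ had law $\mathcal G(\Lambda')$, that vector would have law $\mathcal N(D'\delta,S)$. By (11), the divergence between these laws is $O(\kappa\ell^2/t)$. Summed over the blocks, it is again $O(\ell^3t^{-1/3})$.

Together with (12) and Pinsker's inequality, this shows that the packets of the epoch are jointly within total variation distance $O(\ell^{3/2}t^{-1/6})$ of i.i.d. packets with law $\mathcal G(\Lambda')\otimes\mathcal N(0,\Sigma)^{\otimes b}$.

*Forgery.* Given $\mathcal F_t$, the forged outputs are a function of the packets and the independent noise of the first block. With the ideal packets just described, Lemma 2 shows that $y'_s$ has the following law, given the record so far:
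$$\begin{cases}\mathcal N(\hat y'_s(\tilde\theta),\tilde\Sigma)&\text{in the first block},\\ \mathcal N(\hat y'_s(\tilde\theta)+\Delta\bar z'_s,\Sigma)&\text{in later blocks}.\end{cases} \tag{13}$$
These laws depend on the past only through the record. Without an attack, the corresponding law is $\mathcal N(\hat y'_s(\theta),\Sigma)$.

Let $\beta$ be the total variation distance between the two resulting laws for the epoch, viewed as a function of the record before time $t$. Compute the divergence of the nominal law from (13) by the chain rule, taking expectations under $\mathbb P^0$. Then (3), (11), and Lemma 3 give
$$\mathbb E^0[\mathbf 1_{G'_t}\beta^2]\lesssim b\,\frac{\ell^2}{t}+t\,\frac{\ell^4}{t^2}+\frac1t\lesssim\ell^2t^{-1/3}. \tag{14}$$
The three terms come from the first block, the linearization, and clipping. We have shown that, on $G_t$, the conditional law of the forged epoch is within $O(\ell^{3/2}t^{-1/6})+\beta$ of the nominal conditional law.

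*Coupling.* Construct an unattacked record alongside the attacked system, with the same $\omega$ and the same data before time $N$. As long as the two records agree, couple their next epochs maximally. Let $E_k$ be the event that, at time $t=2^kN$,

- the two records agree;
- the good event $G$ has held at the start of every epoch so far, including this one;
- statements 1–3 of Lemma 4 have held in all completed epochs.

By Lemma 3, $\mathbb P(E_0^c)=O(N^{-10})$. While the records agree, $\beta$ and the events $G'$ can be evaluated on the unattacked record. Therefore (14) and Lemmas 3 and 4 give
$$\mathbb P(E_k\setminus E_{k+1})\lesssim\ell^{3/2}t^{-1/6}+t^{-10}\lesssim t^{-1/7}.$$
Summing over $k$, all the $E_k$ hold with probability $1-O(N^{-1/7})$. On that event the records agree forever, which proves the first claim. On the same event, summing statement 3 of Lemma 4 over the epochs gives $J\le J^*$. ∎

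## V. Detection of Lower-Cost Attacks

We now show that $J^*$ cannot be improved. The detector uses the score of the record,
$$S'_t(\theta)=\sum_{s<t}\psi'_s(\theta)^\top\Sigma^{-1}\big(y'_s-\hat y'_s(\theta)\big).$$
For a sequence $v_t$, define the logarithmic average
$$\langle v_t\rangle_T=\frac{\sum_{t=1}^Tv_t/t}{\sum_{t=1}^T1/t}.$$
The detection statistic is
$$g_T=\Big|\frac1T\sum_{s<T}|w'_s|^2-\operatorname{trace}\Omega_0\Big|+\Big|\frac1T\partial_\theta S'_T+I^0\Big|+\Big[\lambda_{\max}\Big(\Big\langle\frac{S'_tS_t'^\top}{t}\Big\rangle_T-I^0\Big)\Big]_+ .$$
The last term tests whether the record identifies the true parameter as accurately as genuine data would.

**Lemma 5.** *Under Assumptions 1 and 2, $g_T\to0$ almost surely under $\mathbb P^0$.*

Fix $\alpha>0$. By Egorov's theorem, there are deterministic thresholds $\tau_T\to0$ with $\mathbb P^0(g_T\le\tau_T\text{ for all }T)\ge1-\alpha$. The detector raises an alarm at the first $T$ with $g_T>\tau_T$. Its probability of ever raising a false alarm is at most $\alpha$.

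**Theorem 2 (Detection Below $J^*$).** *Fix $\Sigma$ and a controller that does not depend on $\theta$. Let $\Theta_0$ be a Borel subset of the interior of $\Theta$ on which Assumptions 1 and 2 hold. For every attack, even one that knows $\Sigma$, the controller, and $\omega$, and for Lebesgue-almost every $\theta\in\Theta_0$,*
$$\mathbb P\big(J<J^*\text{ and no alarm is ever raised}\big)=0.$$

An exceptional set is unavoidable, because an attack can be built around a guess of $\theta$ that happens to be right. The condition on the controller means that $\Theta_0$ describes the uncertainty that remains once the controller is known.

*Proof.* If no alarm is raised, then $g_T\to0$. We show that $g_T\to0$ and $J<J^*$ almost never occur together.

Take as sample point the two seeds and the true outputs $y_0,y_1,\dots$. All other signals are functions of these that do not involve $\theta$. In this proof, $\mathcal F_t$ is generated by the seeds and $y_0,\dots,y_{t-1}$. Given the seeds, these outputs have the density
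$$L_t(\theta)=\prod_{s<t}\mathcal N(y_s;\hat y_s(\theta),\Sigma),$$
whose score is $S_t=\sum_{s<t}\psi_s^\top\Sigma^{-1}\nu_s$. For a constant $\bar M$, define the decreasing events
$$O_t=\Big\{\sum_{s<i}(|w_s|^2+|w'_s|^2)\le\bar Mi\ \text{ for all }i\le t\Big\}\in\mathcal F_t.$$
They do not involve $\theta$. If $J<\infty$ and $g_T\to0$, then almost surely all the $O_t$ hold for some $\bar M$.

*Localization.* Suppose that the theorem fails. The functions $I^0$ and $J^*$ are Lebesgue measurable in $\theta$. By Lusin's theorem, there are numbers $j,\bar M$ and a compact set $\Theta_1\subset\Theta_0$, on which $I^0$ is continuous and $J^*>j$, such that
$$E=\{\theta\in\Theta_1,\ g_T\to0,\ J\le j,\ \text{all }O_t\text{ hold}\}$$
has positive measure under $d\theta\,d\mathbb P$.

Fix a small $\epsilon>0$. Approximate $E$ in measure by a finite disjoint union of sets $U\times\mathcal D$, where $U$ is a cube of diameter less than $\epsilon$ and $\mathcal D\in\mathcal F_k$ for some finite $k$. If the approximation is close enough, $E$ fills a fraction at least $1-\epsilon$ of one such set of positive measure.

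Draw $\theta$ from a smooth density $\pi$ compactly supported in $U$, and let $\bar{\mathbb E}$ denote expectation conditional on $\mathcal D$. Choosing $\pi$ close to uniform in $L^1$, we obtain $\bar{\mathbb E}\mathbf 1_E\ge1-2\epsilon$. Along a sequence $\epsilon\to0$, the cubes converge to a point $\theta_0\in\Theta_1$.

*A limiting moment matrix.* Let
$$Y_t=\frac1t\sum_{s<t}\mathbf 1_{O_{s+1}}\chi_s\chi_s^\top.$$
Apart from its constant entry, $\chi_s$ is a stable filter of $w$. Hence $Y_t$ is bounded by a constant that depends on $\bar M$ but not on $t$ or $\epsilon$. Let $X$ be a limit of $\bar{\mathbb E}\langle Y_t\rangle_T$, taking first $T\to\infty$ and then $\epsilon\to0$ along subsequences. All limits below are taken in this order.

On $E$, we have $\sum_t|\xi_t|^2/t^2<\infty$. The strong law for martingales therefore gives $(Y_t)_{\nu\xi}\to0$ and $(Y_t)_{\nu\nu}\to\Sigma$. Also on $E$,
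$$\mathcal AY_t\mathcal A^\top-(Y_t)_{\xi\xi}=\frac{\xi_t\xi_t^\top-\xi_0\xi_0^\top}{t},$$
and the logarithmic average of the right side tends to zero. Finally, $\limsup_t\operatorname{trace}(\mathcal QY_t)\le j$ on $E$.

The complement of $E$ contributes $O(\epsilon)$, and $\mathcal A,\mathcal Q$ are continuous in $\theta$. Thus $X$ satisfies (6) at $\theta_0$ and has cost at most $j$. It remains to prove (7), which will contradict $J^*(\theta_0)>j$.

*The information constraint.* Fix $h\in\mathbb R^d$, and put $\iota=h^\top I^0(\theta_0)h$ and $\sigma_t=h^\top S'_t(\theta)/\sqrt t$. For $\lambda>0$, choose a continuously differentiable function $\varphi$ with
$$\varphi(v)=v\ \text{ for }|v|\le\lambda,\qquad 0\le\dot\varphi\le1,\qquad|\varphi(v)|\le\min(|v|,2\lambda).$$

For fixed data, the derivative of $\pi L_t\varphi(\sigma_t)$ in the direction $h$ integrates to zero over $\theta$. For $t\ge k$, multiply this identity by $\mathbf 1_{\mathcal D\cap O_t}$ and integrate over the data. The data are bounded on $O_t$, so Fubini's theorem applies. We obtain
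$$\bar{\mathbb E}\Big[\mathbf 1_{O_t}\dot\varphi(\sigma_t)\frac{-h^\top(\partial_\theta S'_t)h}{t}\Big]=\bar{\mathbb E}\Big[\mathbf 1_{O_t}\varphi(\sigma_t)\frac{h^\top S_t}{\sqrt t}\Big]+O(t^{-1/2}). \tag{15}$$
The last term comes from the derivative of $\pi$. Its constant depends on $\epsilon$ and $\lambda$, but the term vanishes as $t\to\infty$. We now take logarithmic averages in (15).

On $O_t$, the matrix $\partial_\theta S'_t/t$ is bounded uniformly in $t$ and $\epsilon$. On $E$, it converges to $-I^0(\theta)$, and $\limsup_T\langle\sigma_t^2\rangle_T\le h^\top I^0(\theta)h$. Since $\dot\varphi(v)\ge1-v^2/\lambda^2$, Fatou's lemma shows that the lower limit of the averaged left side is at least $\iota(1-\iota/\lambda^2)$. In the same way, since $\varphi$ is bounded, the upper limit of $\bar{\mathbb E}\langle\varphi(\sigma_t)^2\rangle_T$ is at most $\iota$.

On $O_t$, the score $S_t$ equals $\bar S_t=\sum_{s<t}\mathbf 1_{O_s}\psi_s^\top\Sigma^{-1}\nu_s$. After time $k$, this process is a martingale under $\bar{\mathbb E}$. Hence
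$$\frac1t\,\bar{\mathbb E}(h^\top\bar S_t)^2=\bar{\mathbb E}\Big[\frac1t\sum_{s<t}\mathbf 1_{O_s}h^\top\psi_s^\top\Sigma^{-1}\psi_sh\Big]+O(1/t).$$
The bracket is uniformly bounded, and on $E$ it equals $h^\top\mathcal I_\Sigma(\mathcal ZY_t\mathcal Z^\top)h$. Applying the Cauchy–Schwarz inequality to the averaged right side of (15) and passing to the limit gives
$$\iota\Big(1-\frac{\iota}{\lambda^2}\Big)\le\sqrt\iota\,\sqrt{h^\top\mathcal I_\Sigma(\mathcal ZX\mathcal Z^\top)h}.$$
Let $\lambda\to\infty$. Since $h$ is arbitrary, $X$ satisfies (7) at $\theta_0$, which is the desired contradiction. ∎

Theorems 1 and 2 give the same value $J^*$, although the attacker in Theorem 2 knows much more. Knowledge of the noise covariance, the controller, and the watermark therefore does not lower the long-run cost.

## VI. Example

Consider the scalar plant $y_{t+1}=\theta_1y_t+\theta_2a_t+\nu_{t+1}$ with $\Sigma=1$ and both coefficients unknown. We compute $J^*$ at $\theta=(0,1)$. The controller sends a pure watermark, with $u_t$ i.i.d. $\mathcal N(0,\sigma^2)$, so that $\Omega_0=\operatorname{diag}(1+\sigma^2,\sigma^2)$. Take $Q=R=1$ and $a^*=x^*$. An attacker who knows the model applies $a_t=x^*$, forges the record with a private copy of the plant, and has cost zero.

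In stationary operation, let $a_t$ have mean $\bar a$ and variance $v$, and let $v_{ya}$ be the covariance of $y_t$ and $a_t$. Then $v_{ya}^2\le v(1+v)$, and the cost is $2v+2(\bar a-x^*)^2$. By Corollary 2, the constraint (7) is
$$\bar a^2+v-\sigma^2\ge|\bar a^2+v_{ya}|.$$
This implies $\bar a^2+v\ge\sigma^2$ and $v+\sqrt{v(1+v)}\ge\sigma^2$. The second inequality is equivalent to $v\ge v_0$, where $v_0=\sigma^4/(1+2\sigma^2)$. Let $a_0=\sqrt{\sigma^2-v_0}$. Minimizing the cost under these two inequalities gives
$$J^*=\frac{2\sigma^4}{1+2\sigma^2}+2\big[a_0-|x^*|\big]_+^2 .$$
Direct substitution shows that this value is attained by
$$a_t=\bar a-\frac{\sigma^2}{1+\sigma^2}(y_t-\bar a),$$
where $\bar a$ has magnitude $\max(|x^*|,a_0)$ and the sign of $x^*$.

The watermark thus forces a positive cost, but that cost does not grow with the distance to the target. Nearby targets are the expensive ones. The attacker must overshoot them, because a plant held too quietly does not yield enough information to forge the record.

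## VII. Conclusion

We have found the exact long-run cost of an undetectable attack on an unknown linear Gaussian plant. The hijacked plant must be at least as informative about the unknown parameters as the nominal plant. This condition is sufficient for stealth over an infinite horizon and, for almost every plant, necessary. It never prevents the attacker from moving the plant to an equilibrium of its choice.

The results assume access to all channels, a known parametric family, and a plant that is identifiable from normal operation. We have not optimized the exponent $1/7$ or the computation in Steps 1 and 2. The case of an attacker who lacks both the model and access to some sensors remains open.

## Appendix A: Proof of Lemma 1

Let $\xi^\circ_t$ be $\xi_t$ without its constant entry. Under $\mathbb P^0$, the vector $(\xi_t^\circ,\nu_t,a_t)$ is a stable filter of $w$. By (4), its average second moment has a limit. Adjoin to this limit a first row and column equal to $(1,0,\dots,0)$. The resulting matrix satisfies (6), and it satisfies (7) with equality.

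Write $\xi^\circ_{t+1}=A_\xi\xi_t^\circ+B_\xi a_t+K_\xi\nu_t$. The matrix $A_\xi$ is block triangular with diagonal blocks $A,F,\dots,F$. Hence any $L_0$ with $A+BL_0$ stable gives a feedback $a=L_0x$ that stabilizes this system.

Let $X_1$ be the stationary second moment of $(0,\xi^\circ,0,a)$ when $\nu=0$ and $a_t=L_0x_t+\gamma_t$. Take a feasible $X$ with cost at most $J^*+\eta/2$. For small $\epsilon>0$, the matrix $X+\epsilon X_1$ is feasible and has cost at most $J^*+\eta$.

Let $(1,\xi^\circ,\nu,a)$ be Gaussian with this second moment. Linear regression gives
$$a=\bar a+L\xi^\circ+L_\nu\nu+\gamma',$$
where $\gamma'$ is independent of $(\xi^\circ,\nu)$. The term $\epsilon X_1$ ensures that $\operatorname{Cov}\gamma'\succeq\epsilon I$. By (6), the law of $\xi^\circ$ is invariant under this feedback. With $\Phi=A_\xi+B_\xi L$, its covariance $P$ therefore satisfies
$$P\succeq\Phi P\Phi^\top+\epsilon B_\xi B_\xi^\top.$$
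A left eigenvector of $\Phi$ whose eigenvalue has modulus at least one would annihilate $B_\xi$, contradicting stabilizability. Thus $\Phi$ is stable, and the invariant law is unique.

Implement the feedback by computing $\xi^\circ_t$ and $\nu_t$ from (2) and its derivatives. The error $x_t-\hat x_t$ evolves by the stable matrix $F$, so this is a stabilizing linear policy. Its stationary second moment is $X+\epsilon X_1$. ∎

## Appendix B: Proof of Lemma 2

The responses determine all the $\bar z_s$ and $\Lambda_s$. They also determine $H_s=H_b+\sum_{i>s}r_i\bar z_i^\top$. Equation (8) can then be solved uniquely for $\zeta_s$, since its coefficient is positive. Thus $\mathcal S$ is a measurable bijection with a measurable inverse, and it suffices to show that statement 1 implies statement 2.

Assume inductively that, given $r_1,\dots,r_{s-1}$, the matrix $H_{s-1}$ has law $\mathcal G(\Lambda_{s-1})$ and is independent of $\zeta_s,\dots,\zeta_b$. Write $H_{s-1}=\Delta\Lambda_{s-1}+E$. Then $\operatorname{Cov}(Ev,Ev')=(v^\top\Lambda_{s-1}v')\Sigma$ for all vectors $v,v'$.

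By (8), $r_s=\Delta\bar z_s+e$, where $e$ is centered Gaussian with
$$\operatorname{Cov}e=\Sigma,\qquad\operatorname{Cov}(Ev,e)=(v^\top\bar z_s)\Sigma.$$
Also $H_s=\Delta\Lambda_s+E^+$, where $E^+=E-e\bar z_s^\top$. Consequently,
$$\operatorname{Cov}(E^+v,e)=0,\qquad\operatorname{Cov}(E^+v,E^+v')=(v^\top\Lambda_sv')\Sigma.$$
These variables are jointly Gaussian, so $H_s$ is conditionally independent of $r_s$ and has law $\mathcal G(\Lambda_s)$. This completes the induction. ∎

## Appendix C: Proof of Lemma 3

Assumption 2 with $b=1$ and $j=0$ bounds all moments of $w_s$, and hence those of $\mu_s=\mu'_s$.

Let $V_t(\vartheta)=t^{-1}\sum_{s<t}|y_s-\hat y_s(\vartheta)|^2$, and let $W$ correspond to the window $[0,t)$. The expansion behind (4) shows that $V_t-V$ is Lipschitz on $\Theta$ with constant $O(W/t)$. Since $V_t(\tilde\theta)\le V_t(\theta)$, Assumption 3 gives
$$|\delta|^2\lesssim V(\tilde\theta)-V(\theta)\le(V-V_t)(\tilde\theta)-(V-V_t)(\theta)\lesssim|\delta|\,W/t.$$
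Thus $|\delta|\lesssim W/t$. The limiting moments in (4) are Lipschitz in the predictor's parameter, so $|\tilde\Sigma-\Sigma|+|\tilde Z-Z^0|\lesssim(1+W)/t$. These errors have $L^r$ norms $O(t^{-1/2})$ for every $r$. Markov's inequality with large $r$ gives $\mathbb P^0(G_t^c)=O(t^{-10})$.

Now let $W$ correspond to a window of length $b$. On $G'_t$, inequality (4) gives
$$\Big|\sum_sz'_sz_s'^\top-b\tilde Z\Big|\lesssim W+b\ell t^{-1/2}.$$
The right side has $L^r$ norm $O(t^{1/3})=O(\kappa/\ell)$. Markov's inequality and a union bound over the windows complete the proof. ∎

## Appendix D: Proof of Lemma 4

We use the perturbation bound
$$|\Phi^j|\le M\varrho^j\ \text{ for all }j\quad\Longrightarrow\quad|(\Phi+\Phi')^j|\le M(\varrho+M|\Phi'|)^j, \tag{16}$$
which follows by expanding the power. In this proof, $\operatorname{polylog}t$ denotes a quantity bounded by a constant times a fixed power of $\log t$.

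Fix $\eta>0$, and let $\Pi_\eta$ be the policy from Lemma 1. Since $M\to\infty$ and $|\delta|\le\ell t^{-1/2}$, (16) shows that $\Pi_\eta$ belongs to the class in Step 2 for large $t$. Its cost and information under $(\tilde\theta,\tilde\Sigma)$ are within $O(\ell t^{-1/2})$ of their true values. Likewise, $\mathcal I_{\tilde\Sigma}(\tilde Z)=I^0+O(\ell t^{-1/2})$. Hence $\Pi_\eta$ satisfies (9) for large $t$. The program is therefore feasible. Since $\eta$ is arbitrary, its value is at most $J^*+o(1)$, uniformly on $G_t$.

Now consider the chosen policy $\Pi$ on the true plant. Its closed-loop matrix differs from the one under $\tilde\theta$ by $O(M|\delta|)$. Adjoin to the closed-loop state the states of the predictor at $\tilde\theta$ and of its derivatives. By (16) and the block triangular structure, the transition matrix of the combined system satisfies
$$|\Phi^j|\lesssim M^3\big(1-1/(4M)\big)^j.$$
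The system is driven by constants and i.i.d. Gaussian noise, with coefficients of size $\operatorname{polylog}t$. Its initial state is $O(\ell)$, because $\mu_t\le\ell$.

The series for the stationary mean and covariance show that replacing the plant $(\tilde\theta,\tilde\Sigma)$ by $(\theta,\Sigma)$ changes them by at most $\ell t^{-1/2}\operatorname{polylog}t$. Thus the true stationary cost is at most $J^*+\varepsilon_t$, with a deterministic $\varepsilon_t\to0$. The true stationary second moment of $z_s$ is within $\ell t^{-1/2}\operatorname{polylog}t$ of $Z(\Pi)$.

Write the state as a stationary Gaussian process plus a transient that decays with $\Phi^j$. This gives $\|\mu_s\|_r\le\ell\operatorname{polylog}t\lesssim\ell^2$. It also gives $\|\mu_{2t}\|_r\le\operatorname{polylog}t$, since the transient and the earlier data are negligible by time $2t$.

Finally, consider the sum of $z_sz_s^\top$ or of $f(x_s,a_s)$ over a window of length $b'\le t$. For the stationary process, summing the geometrically decaying covariances bounds the variance by $b'\operatorname{polylog}t$. The $L^r$ norms of a Gaussian polynomial of degree two are bounded by constant multiples of its $L^2$ norm. Including the transient, the deviation of the sum from its stationary mean has $L^r$ norm at most
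$$(\sqrt{b'}+\ell^2)\operatorname{polylog}t.$$
For statement 1, the total deviation thus has $L^r$ norm at most $t^{1/3}\operatorname{polylog}t$, against the threshold $\ell t^{1/3}$. For statement 3, it has $L^r$ norm at most $t^{1/2}\operatorname{polylog}t$, against the threshold $t^{2/3}$. Markov's inequality with large $r$ and a union bound prove statements 1–3. ∎

## Appendix E: Proof of Lemma 5

The first term of $g_T$ tends to zero by (4). Let $i_t=\psi_t^\top\Sigma^{-1}\psi_t$, whose time average tends to $I^0$ by (4). The matrix $\partial_\theta S'_T+\sum_{t<T}i_t$ is a martingale whose increments are bounded in $L^2$. It is therefore $o(T)$ almost surely, and the second term of $g_T$ tends to zero.

For the third term, write $S_t=S'_t$ and $d_t=S_{t+1}-S_t=\psi_t^\top\Sigma^{-1}\nu_t$. Note that $S_1=0$. Summing the increments of $S_tS_t^\top/t$ and dropping the nonnegative final value gives
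$$\sum_{t=1}^T\frac{S_tS_t^\top}{t(t+1)}\preceq\sum_{t=1}^T\frac{i_t}{t+1}+\sum_{t=1}^T\frac{d_td_t^\top-i_t+S_td_t^\top+d_tS_t^\top}{t+1}.$$
By summation by parts, the first sum on the right is $(I^0+o(1))\log T$. The terms of the second sum are martingale differences. Burkholder's inequality gives $\mathbb E^0|S_t|^4\lesssim t^2$, so their second moments are $O(1/t)$. Since $\sum_{t\ge2}1/(t\log^2t)<\infty$, martingale convergence and Kronecker's lemma show that the second sum is $o(\log T)$ almost surely.

Replacing $t(t+1)$ by $t^2$ on the left changes it by a bounded amount, because $\sum_t\mathbb E^0|S_t|^2/t^3<\infty$. Hence the third term of $g_T$ tends to zero. ∎
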